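\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\numberwithin{equation}{section}

\def\ba{{\mathbf a}}
\def\fb{{\mathfrak b}}
\def\fp{{\mathfrak p}}
\def\ISp{I^{\rm Sp}}
\def\too{\longrightarrow}
\def\chara{\operatorname{char}}
\def\depth{\operatorname{depth}}
\def\type{\operatorname{type}}
\def\init{\operatorname{in}}

\begin{document}
\title[Cohen--Macaulay Specht ideals]{Cohen--Macaulay Specht ideals via one exact sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yanagawa proved that, in characteristic $0$, the Specht ideal $\ISp_\lambda$ of
$R=K[x_1,\ldots,x_n]$ has a Cohen--Macaulay quotient exactly when $\lambda$ is
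$(n-d,1,\ldots,1)$, $(n-d,d)$ or $(a,a,1)$. We give a short proof that uses no
representation theory. In the last two cases, $R/\ISp_\lambda$ is a polynomial ring
over the kernel of a surjection, induced by $\sum_i\partial/\partial x_i$, between the
Stanley--Reisner rings of two consecutive skeleta of a simplex. So the depth lemma
applies. The method also shows that these two cases are Cohen--Macaulay in
characteristic $p>0$ if and only if $p\ge n-\lambda_1$.
\end{abstract}

\maketitle

\section{Introduction}
Let $R=K[x_1,\ldots,x_n]$ be the polynomial ring over a field $K$, and put
$[n]=\{1,\ldots,n\}$. For $C\subset[n]$, write
$$\Delta(C):=\prod_{i,j\in C,\ i<j}(x_j-x_i),$$
an empty product being $1$. Let $\lambda=(\lambda_1,\ldots,\lambda_l)$ be a partition of
$n$. A {\it tableau} $T$ of shape $\lambda$ is a filling of the Young diagram of
$\lambda$ that uses each element of $[n]$ once. Up to sign, its {\it Specht polynomial}
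is $f_T:=\prod_C\Delta(C)$, where $C$ runs over the columns of $T$. The
{\it Specht ideal} $\ISp_\lambda\subset R$ is generated by the $f_T$ for all tableaux $T$
of shape $\lambda$. Since $\ISp_{(n)}=R$, we always take $\lambda\ne(n)$.
Yanagawa \cite{Y} studied the following problem.

\begin{prob}
Determine the partitions $\lambda$ for which $R/\ISp_\lambda$ is Cohen--Macaulay.
\end{prob}

He showed that, over any field, such a partition has one of the forms
\begin{itemize}
\item[(1)] $\lambda=(n-d,1,\ldots,1)$,
\item[(2)] $\lambda=(n-d,d)$,
\item[(3)] $\lambda=(a,a,1)$,
\end{itemize}
and that all of these are Cohen--Macaulay if $\chara(K)=0$
(\cite[Proposition~2.8 and Corollary~4.4]{Y}). We reprove this theorem in the following
form, which covers every characteristic.

\begin{thm}\label{main}
Put $d=n-\lambda_1$. The ring $R/\ISp_\lambda$ is Cohen--Macaulay if and only if either
$\lambda$ has the form {\rm (1)}, or $\lambda$ has the form {\rm (2)} or {\rm (3)} and
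$(d-1)!\ne0$ in $K$.
\end{thm}

The difficulty lies in the cases (2) and (3). There Yanagawa proves that $\ISp_\lambda$
is radical by a straightening algorithm. He then quotes a theorem of Etingof, Gorsky and
Losev \cite[Proposition~3.11]{EGL}, whose proof rests on rational Cherednik algebras.
The first step can be shortened. For these shapes it is an older theorem of Li and Li
\cite{LL}, and Murai, Ohsugi and Yanagawa \cite{MOY} gave a short proof of the theorem of
Haiman and Woo that all Specht ideals are radical. For the second step, the only
elementary proof that we know is that of McDaniel and Watanabe \cite{MW}, which treats the
case (2). It is an induction through three auxiliary families of ideals, and it needs two
substantial decomposition theorems and the weak Lefschetz property of a monomial complete
intersection. (The explicit resolution in \cite{SY} takes the Cohen--Macaulay property as
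an input.)

Our contribution is a one-page replacement for the second step. Let $S\subset R$ be the
subring generated by the differences $x_i-x_j$, and let $J_d\subset R$ be the ideal
generated by the squarefree monomials of degree $d$. In the cases (2) and (3),
$R/\ISp_\lambda$ is a polynomial ring in one variable over $S/(S\cap J_d)$. If $d\ge2$
and $(d-1)!\ne0$ in $K$, Theorem~\ref{sequence} shows that
$\partial=\sum_i\partial/\partial x_i$ gives an exact sequence of finitely generated
$S$-modules
\begin{equation}\label{key}
0\too S/(S\cap J_d)\too R/J_d\stackrel{\partial}{\too}R/J_{d-1}\too0.
\end{equation}
The last two terms are Cohen--Macaulay of dimensions $d-1$ and $d-2$, so the first is
Cohen--Macaulay too. The ideals $J_d$ occur in \cite{Y} and \cite{MW}, and \cite{MW} uses
$\partial$ as a lowering operator on squarefree polynomials. We have not found
\eqref{key} in the literature.

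Sections 2 and 3 give short proofs of the necessity of (1)--(3) and of the radicalness.
The results there are known, and the arguments are streamlined from \cite{Y,MRV,MOY}.
Section 4 proves \eqref{key} and completes the proof of Yanagawa's theorem.
Section 5, which is not needed for that theorem, treats the characteristics $0<p<d$.
The condition on the characteristic in Theorem~\ref{main} was conjectured in
\cite[Conjecture~5.5]{Y}, and its sufficiency earlier in \cite[\S3]{DS}. In the case (2),
\cite{MW} proves the sufficiency, and proves the necessity when $d=p+1$.

\section{The zero set and the necessary condition}
The Cohen--Macaulay property and reducedness descend from $\overline K$ to $K$, and the
former also ascends. So we assume from now on that $K$ is algebraically closed, and write
$V(I)\subset K^n$ for the zero set of an ideal $I$. Apart from basic facts on depth
(see \cite{BH}), we use two classical theorems of commutative algebra.
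\begin{itemize}
\item[(EN)] If the $r$-minors of an $r\times n$ matrix over $R$, where $r\le n$, generate
an ideal $I$ of height $n-r+1$, then $R/I$ is Cohen--Macaulay
(Eagon and Northcott \cite{EN}).
\item[(H)] A noetherian local ring of depth at least $2$ has connected punctured spectrum
(Hartshorne \cite{H}).
\end{itemize}

For partitions $\mu,\lambda$ of $n$, we write $\mu\unlhd\lambda$ if
$\mu_1+\cdots+\mu_m\le\lambda_1+\cdots+\lambda_m$ for all $m$, missing parts being $0$.
In this case the diagram of $\lambda$ is reached from that of $\mu$ through a chain of
Young diagrams, each step moving one box to a higher row \cite[Chapter~I, (1.16)]{M}.
The next two statements can be found in Moustrou, Riener and Verdure \cite{MRV}.

\begin{lem}\label{dominance}
If $\mu\unlhd\lambda$, then $\ISp_\mu\subset\ISp_\lambda$.
\end{lem}

\begin{proof}
We may assume that $\lambda$ is obtained from $\mu$ by moving one box from a column to a
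strictly shorter column, possibly an empty one. Let $C$ and $B$ be the sets of entries of
these columns in a tableau of shape $\mu$, and put $e=\#C-\#B-1\ge0$. The polynomial
$g(t)=t^e\prod_{b\in B}(t-x_b)$ is monic of degree $\#C-1$. So row operations replace the
last row $(x_c^{\#C-1})_{c\in C}$ of the Vandermonde determinant $\Delta(C)$ by
$(g(x_c))_{c\in C}$. Expanding along this row and multiplying by $\Delta(B)$, we get
$$\Delta(B)\Delta(C)=\sum_{c\in C}\pm\,x_c^e\,\Delta(B\cup\{c\})\,\Delta(C\setminus\{c\}).$$
After multiplication by the factors of the other columns, each term on the right lies in
$\ISp_\lambda$.
\end{proof}

For $\ba=(a_1,\ldots,a_n)\in K^n$, let $\type(\ba)$ be the partition of $n$ formed by the
multiplicities of the values among $a_1,\ldots,a_n$. Put
\begin{equation}\label{fa}
c_j:=\#\{\,i\le j\mid a_i=a_j\,\},\qquad
f_\ba:=\prod_{i<j,\ c_i=c_j}(x_j-x_i).
\end{equation}
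The set $\{\,j\mid c_j=s\,\}$ contains exactly one index for each value that occurs at
least $s$ times. Taking it as the $s$-th column of a tableau, we see that $f_\ba$ is a
Specht polynomial of shape $\type(\ba)$, and that $f_\ba(\ba)\ne0$.

\begin{prop}\label{zero set}
For $\ba\in K^n$, the following are equivalent.
$$\text{\rm (i)}\ \ \ba\notin V(\ISp_\lambda),\qquad
\text{\rm (ii)}\ \type(\ba)\unlhd\lambda,\qquad
\text{\rm (iii)}\ f_\ba\in\ISp_\lambda.$$
\end{prop}

\begin{proof}
Suppose that $f_T(\ba)\ne0$ for a tableau $T$ of shape $\lambda$. Then the coordinates of
$\ba$ indexed by a column of $T$ are distinct. So any $m$ values occupy at most $m$ boxes
of each column, and hence at most $\lambda_1+\cdots+\lambda_m$ boxes in all. Thus (i)
implies (ii). By Lemma~\ref{dominance}, (ii) implies (iii). Since $f_\ba(\ba)\ne0$, (iii)
implies (i).
\end{proof}

For $1\le k<n$, let $X_k\subset K^n$ be the set of points having at least $k+1$ equal
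coordinates. Its irreducible components have dimension $n-k$, and they are defined by the
primes $P_F:=(x_i-x_j\mid i,j\in F)$ with $\#F=k+1$.

\begin{cor}\label{Xk}
Put $k=\lambda_1$. Then $X_k\subset V(\ISp_\lambda)$, with equality if and only if
$\lambda=(k,\ldots,k,r)$ for some $1\le r\le k$.
\end{cor}

\begin{proof}
A point lies outside $X_k$ exactly when the first part of its type is at most $k$. Among
the partitions of $n$ with this property, $(k,\ldots,k,r)$ is the greatest with respect to
$\unlhd$. Every partition is the type of some point, so Proposition~\ref{zero set} gives
both assertions.
\end{proof}

\begin{prop}\label{necessary}
If $R/\ISp_\lambda$ is Cohen--Macaulay, then $\lambda$ has one of the forms
{\rm (1)}, {\rm (2)}, {\rm (3)}.
\end{prop}

\begin{proof}
We may assume that $\lambda_2\ge2$. Put $k=\lambda_1\ge2$. Since each $f_T$ is a product
of differences, an irreducible component $W$ of $V(\ISp_\lambda)$ is a linear subspace
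defined by equalities among coordinates. The set $V(\ISp_\lambda)$ is equidimensional and
contains $X_k$, so $\dim W\ge n-k$. Hence the type $\mu$ of a general point of $W$ has at
least $n-k$ parts. For $m\ge2$ we obtain
$$\mu_1+\cdots+\mu_m\le\min\{n,\,k+m\}\le\lambda_1+\cdots+\lambda_m,$$
where the second inequality uses $\lambda_2\ge2$. But $\mu\unlhd\lambda$ fails by
Proposition~\ref{zero set}. So $\mu_1>k$, and $W\subset X_k$. Thus
$V(\ISp_\lambda)=X_k$, and $\lambda=(k,\ldots,k,r)$ by Corollary~\ref{Xk}.

If $n\le2k+1$, then $\lambda$ has the form (2) or (3). Otherwise we follow \cite{Y}. Take
disjoint sets $F,F'\subset[n]$ of size $k+1$, and consider the prime $P=P_F+P_{F'}$ of
height $2k$. The only minimal primes of $\ISp_\lambda$ contained in $P$ are $P_F$ and
$P_{F'}$. So $(R/\ISp_\lambda)_P$ is a Cohen--Macaulay local ring of dimension $k\ge2$
whose spectrum has two components, meeting only in the closed point. This contradicts (H).
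\end{proof}

\section{The radicalness of $\ISp_\lambda$}
The proof below is that of \cite{MOY}, with the induction on $n$ and the filters of
partitions replaced by the greedy choice of one point. The same counting of roots
underlies the lex game of Felszeghy, R\'ath and R\'onyai \cite{FRR}. Let $\init(f)$ denote
the initial monomial of $f$ in the lexicographic order with $x_1<\cdots<x_n$.

\begin{lem}\label{greedy}
For $0\ne f\in R$, there is a point $\ba\in K^n$ such that $f(\ba)\ne0$ and
$\init(f_\ba)$ divides $\init(f)$.
\end{lem}

\begin{proof}
Write $\init(f)=x_1^{e_1}\cdots x_n^{e_n}$. Put $g_n=f$, and let
$g_{j-1}\in K[x_1,\ldots,x_{j-1}]$ be the leading coefficient of $g_j$ as a polynomial in
$x_j$. Then $g_j$ has degree $e_j$ in $x_j$, and $g_0$ is a nonzero constant.

Suppose that $a_1,\ldots,a_{j-1}$ have been chosen with
$g_{j-1}(a_1,\ldots,a_{j-1})\ne0$. Then $q_j(t):=g_j(a_1,\ldots,a_{j-1},t)$ is a nonzero
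polynomial of degree $e_j$. Among the elements of $K$ that are not roots of $q_j$, choose
as $a_j$ one that occurs most often (possibly zero times) in $a_1,\ldots,a_{j-1}$. This
produces a point $\ba$ with $f(\ba)\ne0$.

By \eqref{fa}, the exponent of $x_j$ in $\init(f_\ba)$ is the number of $i<j$ with
$c_i=c_j$. For such an $i$, the value $a_i$ occurs at least $c_j$ times in
$a_1,\ldots,a_{j-1}$, while $a_j$ occurs there only $c_j-1$ times. So $a_i$ is a root of
$q_j$. These values $a_i$ are distinct, hence there are at most $e_j$ of them.
\end{proof}

\begin{thm}[Haiman--Woo; see \cite{MOY}]\label{radical}
Every Specht ideal $\ISp_\lambda$ is radical.
\end{thm}

\begin{proof}
If not, take $f\in\sqrt{\ISp_\lambda}\setminus\ISp_\lambda$ with $\init(f)$ smallest, and
let $\ba$ be as in Lemma~\ref{greedy}. Since $f(\ba)\ne0$, we have
$\ba\notin V(\ISp_\lambda)$, and so $f_\ba\in\ISp_\lambda$ by Proposition~\ref{zero set}.
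Subtracting a multiple of $f_\ba$ from $f$ lowers the initial monomial, a contradiction.
\end{proof}

\section{The Cohen--Macaulayness in the three cases}
The case (1) is due to Watanabe and Yanagawa \cite{WY}, and it is immediate from (EN).

\begin{prop}\label{hook}
If $\lambda=(n-d,1,\ldots,1)$, then $R/\ISp_\lambda$ is Cohen--Macaulay.
\end{prop}

\begin{proof}
The ideal is generated by the maximal minors of the $(d+1)\times n$ matrix
$(x_j^i)_{0\le i\le d,\,j\in[n]}$. Its zero set consists of the points with at most $d$
distinct coordinates, so its height is $n-d$. Now apply (EN).
\end{proof}

For the other cases, put
$$S:=K[x_1-x_n,\ldots,x_{n-1}-x_n],\qquad z:=x_n,\qquad
\partial:=\sum_{i=1}^n\frac{\partial}{\partial x_i}.$$
Then $R=S[z]$, and $\partial$ is the $S$-linear derivation $\partial/\partial z$. For
$F\subset[n]$, write $x^F=\prod_{i\in F}x_i$. For $1\le d\le n$, put
$$J_d:=(\,x^F\mid\#F=d\,)\subset R,\qquad A_d:=S/(S\cap J_d).$$
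The ideal $J_d$ is radical, and $V(J_d)$ consists of the points with at least $n-d+1$
zero coordinates. It is well known that $R/J_d$ is Cohen--Macaulay of dimension $d-1$.
(Apply (EN) to the matrix $(\gamma_j^ix_j)_{0\le i<d,\,j\in[n]}$, with distinct
$\gamma_j\in K$.)

\begin{lem}\label{reduce}
Let $\lambda$ have the form {\rm (2)} or {\rm (3)}, and put $d=n-\lambda_1$. Then
$n\ge2d-1$ and $R/\ISp_\lambda\cong A_d[z]$.
\end{lem}

\begin{proof}
We have $n\ge2d$ in the case (2), and $n=2d-1$ in the case (3). By Corollary~\ref{Xk} and
Theorem~\ref{radical}, $\ISp_\lambda$ is the vanishing ideal of
$X_{n-d}=V(J_d)+K\cdot(1,\ldots,1)$. The elements of $S$ are invariant under translation
along $(1,\ldots,1)$, so $S\cap\ISp_\lambda=S\cap J_d$. Since $\ISp_\lambda$ is generated
by elements of $S$, the assertion follows.
\end{proof}

We now present $R/J_d$ as an $S$-module. Put
$E_d:=S\oplus Sz\oplus\cdots\oplus Sz^{d-1}$. Let $L_d\subset R$ be the $S$-submodule
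generated by the polynomials
$$(x_i-x_j)\,x^G\qquad(\#G=d-1,\ \ i,j\notin G).$$
Each $x_i$ is monic of degree $1$ in $z$, so $L_d\subset E_d\cap J_d$.

\begin{lem}\label{presentation}
The natural map $E_d\to R/J_d$ is surjective with kernel $L_d$.
\end{lem}

\begin{proof}
Fix $F\subset[n]$ with $\#F=d$. As $x^F$ is monic of degree $d$ in $z$, we have
$R=E_d\oplus Rx^F$. So it is enough to show that the $S$-submodule $M:=L_d+Rx^F$ of $J_d$
equals $J_d$. Any $d$-element set $F'$ is reached from $F$ by exchanging one element at a
time. Hence $x^{F'}-x^F\in L_d$, and $M$ contains all the generators $x^{F'}$ of $J_d$.
The identity
$$z\,(x_i-x_j)\,x^G=(z-x_j)\,x_ix^G-(z-x_i)\,x_jx^G,$$
in which $z-x_i,\,z-x_j\in S$, now gives $zM\subset M$. So $M$ is an ideal of $R$, and
$M=J_d$.
\end{proof}

The next lemma is a variant of the classical computation of the ranks of inclusion
matrices (see \cite{W}). The products in its proof are the shifted Specht polynomials of
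\cite{MW}.

\begin{lem}\label{onto}
Suppose that $d\ge2$, $n\ge2d-1$ and $(d-1)!\ne0$ in $K$. Then $\partial L_d=L_{d-1}$.
\end{lem}

\begin{proof}
The inclusion $\partial L_d\subset L_{d-1}$ is clear. For $1\le m\le d-1$, call $ux^G$ an
{\it $m$-product} if $u=(x_{i_1}-x_{j_1})\cdots(x_{i_m}-x_{j_m})$, $\#G=d-1-m$, and the
$2m$ indices in $u$ are distinct and lie outside $G$. The $1$-products generate $L_{d-1}$.
We show by descending induction on $m$ that every $m$-product $ux^G$ lies in
$\partial L_d$.

It involves $d-1+m<n$ indices, so there is an unused index $h$. Expanding all factors of
$u$ but one, we see that $ux_hx^G\in L_d$. Since $\partial u=0$,
$$\partial(ux_hx^G)=(d-m)\,ux^G+\sum_{i\in G}u\,(x_h-x_i)\,x^{G\setminus\{i\}}.$$
The terms of the sum are $(m+1)$-products, and there are none if $m=d-1$. As $d-m\ne0$ in
$K$, we get $ux^G\in\partial L_d$.
\end{proof}

\begin{thm}\label{sequence}
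Suppose that $d\ge2$, $n\ge2d-1$ and $(d-1)!\ne0$ in $K$. Then the sequence \eqref{key}
is exact, and $A_d$ is Cohen--Macaulay of dimension $d-1$.
\end{thm}

\begin{proof}
We have $\partial J_d\subset J_{d-1}$ by the Leibniz rule. So Lemma~\ref{presentation}
gives a commutative diagram of $S$-modules with exact rows
$$\begin{CD}
0 @>>> L_d @>>> E_d @>>> R/J_d @>>> 0\\
@. @VV{\partial}V @VV{\partial}V @VV{\partial}V @.\\
0 @>>> L_{d-1} @>>> E_{d-1} @>>> R/J_{d-1} @>>> 0.
\end{CD}$$
Since $1,\ldots,d-1$ are nonzero in $K$, the middle vertical map is surjective with kernel
$S$. The left one is surjective by Lemma~\ref{onto}, and its kernel is
$S\cap L_d=S\cap J_d$. The snake lemma yields \eqref{key}.

The rings $R/J_d$ and $R/J_{d-1}$ are Cohen--Macaulay and finite over $S$. So their depths
as graded $S$-modules are $d-1$ and $d-2$. By the depth lemma
\cite[Proposition~1.2.9]{BH},
$$\depth A_d\ge\min\{\depth R/J_d,\ \depth R/J_{d-1}+1\}=d-1.$$
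Finally, $\dim A_d=d-1$, because $A_d\subset R/J_d$ is a finite extension.
\end{proof}

\begin{cor}\label{classification}
If $\lambda$ has the form {\rm (2)} or {\rm (3)}, and $(d-1)!\ne0$ in $K$ for
$d=n-\lambda_1$, then $R/\ISp_\lambda$ is Cohen--Macaulay. Consequently, when
$\chara(K)=0$, the ring $R/\ISp_\lambda$ is Cohen--Macaulay exactly for the shapes
{\rm (1)}, {\rm (2)} and {\rm (3)}.
\end{cor}

\begin{proof}
If $d=1$, use Proposition~\ref{hook}. If $d\ge2$, use Lemma~\ref{reduce} and
Theorem~\ref{sequence}. The last assertion then follows from
Propositions~\ref{necessary} and \ref{hook}.
\end{proof}

\begin{ex}
Let $d=2$ and $n\ge3$. Then $R/J_2$ is the ring of functions on the $n$ coordinate axes,
and $R/J_1=K$. By \eqref{key}, $A_2$ consists of the functions whose $n$ slopes at the
origin add up to $0$. Its Hilbert series is therefore
$$\frac{1+(n-1)t}{1-t}-t=\frac{1+(n-2)t+t^2}{1-t},$$
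in agreement with \cite[Proposition~5.1]{Y}.
\end{ex}

\section{The case of small characteristic}
If $0<\chara(K)=p<d$, then $\partial$ kills $z^p$, and this element obstructs the
Cohen--Macaulay property. Together with Propositions~\ref{necessary} and \ref{hook} and
Corollary~\ref{classification}, the following result completes the proof of
Theorem~\ref{main}. For $d=3$ it is contained in \cite[Theorem~5.3]{Y}, and for the case
(2) with $d=p+1$ it is proved in \cite{MW}.

\begin{thm}
Let $\lambda$ have the form {\rm (2)} or {\rm (3)}, and put $d=n-\lambda_1$. If
$0<\chara(K)=p<d$, then $R/\ISp_\lambda$ is not Cohen--Macaulay.
\end{thm}

\begin{proof}
Here $d\ge3$ and $n\ge2d-1$. By Lemma~\ref{reduce}, we must show that $A_d$ is not
Cohen--Macaulay. Consider the exact sequence of finitely generated graded $S$-modules
$$0\too A_d\too R/J_d\too N\too0,\qquad N:=R/(S+J_d).$$
If $A_d$ were Cohen--Macaulay, its depth would be $d-1$, and the depth lemma would give
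$\depth N\ge d-2$. We show that $\depth N\le d-3$.

The class of $z^p$ in $N$ is nonzero, because $z^p\notin S$ and $J_d$ vanishes in degree
$p$. Let $\fb\subset S$ be the ideal generated by the Specht polynomials of shape
$(n-d+2,d-2)$. By Corollary~\ref{Xk}, $\dim S/\fb=d-3$. Such a Specht polynomial $u$ is a
product of $d-2$ differences in $2d-4$ distinct variables. So there are three indices
$h,i,j$ that do not occur in it. Put
$$w:=(z-x_h)^p+(x_h-x_i)^{p-1}(x_h-x_j)\in S.$$
Then
$$z^p-w=x_h^p-(x_h-x_i)^{p-1}(x_h-x_j)\in(x_hx_i,\ x_hx_j,\ x_ix_j).$$
Hence $u(z^p-w)\in J_d$, and $uz^p\in S+J_d$. Thus $\fb$ annihilates a nonzero element of
$N$, and so it lies in an associated prime $\fp$ of $N$. By
\cite[Proposition~1.2.13]{BH}, we have $\depth N\le\dim S/\fp\le d-3$.
\end{proof}

\end{document}
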